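\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bbm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\one}{\mathbbm{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bzero}{\mathbf{0}}

\begin{document}

\title{The Asymptotic Capacity of Deep Threshold Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity of a neural architecture is the logarithm of the number of Boolean maps that it can compute. For fully connected layers of threshold neurons with widths $n_1,\ldots,n_L$, Baldi and Vershynin showed that the capacity is within a constant factor of $\sum_k \mu_k n_k n_{k+1}$, where $\mu_k=\min(n_1,\ldots,n_k)$, provided that $n_j>18\log_2(Ln_k)$ for all $j<k$. They asked whether this formula is asymptotically tight. In this paper we answer their question. Under the same assumption, we prove that the formula is correct up to $O(\log(Ln_kn_{k+1}))$ bits for each connection between layers $k$ and $k+1$. Hence it is asymptotically tight, uniformly over all depths and all positions of the bottlenecks, once the number $18$ is replaced by any quantity tending to infinity. We also prove that no fixed number suffices, and we identify the missing term: for very wide networks, $\mu_k$ has to be replaced by $\mu_k-\log_2 n_k$. The achievability proofs rest on a network in which every neuron serves the deeper layers and, at the same time, stores almost as many bits as the counting bound permits.
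\end{abstract}

\section{Introduction}

Training a neural network selects one function out of all the functions that its architecture can compute. The logarithm of the number of these functions is called the \emph{capacity} of the architecture. It is the largest number of bits that training can store in the weights in a form visible from outside, and it controls the number of samples needed for generalization. A basic question is how the capacity depends on the widths of the layers.

For a single threshold neuron with $n$ binary inputs, this question is well understood. The capacity is at most $n^2$ \cite{cover} and at least $n(n-1)/2$ \cite{muroga}. The factor of two between these bounds stood for more than twenty years, until Zuev \cite{zuev} proved that the capacity is $(1+o(1))n^2$. The second term was found by Kahn, Koml\'os and Szemer\'edi \cite{kks}. For recent work on the count itself see \cite{xie}, and for a polynomial threshold neuron see \cite{bvptf,anthony}.

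For networks, the known results are less precise. The VC dimension \cite{baum,maass,sakurai} and the number of samples that can be memorized \cite{vershynin,rajput} have been studied mostly up to constant or logarithmic factors. The capacity was studied by Baldi and Vershynin \cite{bv}. For fully connected layers of widths $n_1,\ldots,n_L$ that do not grow too fast, they proved that it is within an absolute constant factor of
\begin{align}
\sum_{k=1}^{L-1}\min(n_1,\ldots,n_k)\,n_kn_{k+1}. \label{eq:formula}
\end{align}
They obtained the sharp constant for the widths $(n,m,1)$ with $\log m=o(n)$, and they asked, among their open questions, whether (\ref{eq:formula}) is asymptotically tight in general. To our knowledge, the answer was not known even for the widths $(n,n,n,1)$.

The difficulty is that a hidden layer has two tasks. Its neurons must range over almost all threshold functions, so that their own weights are fully used. They must also hand a rich representation of the input to the next layer, so that the later weights are fully used. Dividing the layer between the two tasks costs a constant factor.

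The main contribution of this paper is a construction in which the same neurons perform both tasks. It shows that (\ref{eq:formula}) is correct up to a logarithmic number of bits per connection. Therefore, (\ref{eq:formula}) is asymptotically tight whenever the depth and the later widths are subexponential in the earlier widths. This extends Zuev's theorem to networks of any depth. The assumption of \cite{bv} also allows exponentially wide layers. We show that (\ref{eq:formula}) can then fail to be tight, and we give a corrected formula. For subexponential depth, the corrected formula is tight for all architectures except possibly those in which an exponentially wide layer lies between two narrow ones.

Section \ref{sec:problem} sets up the model, and Section \ref{sec:results} states the results. The two theorems are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}. Section \ref{sec:conclusion} discusses the cases that remain open.

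\section{Problem Statement}\label{sec:problem}

\subsection{Notation}
Logarithms are to the base two, and $[n]:=\{1,\ldots,n\}$. Vectors are written in bold. For a binary vector $\bx$, we write $|\bx|$ for its number of ones and $\bx_A$ for its restriction to the index set $A$. The vector $\be_u$ has a single one, in position $u$. A \emph{literal} of a binary vector is one of its coordinates or the complement of one. The constants implied by $O(\cdot)$ are absolute. In particular, they do not depend on the depth.

\subsection{System Model}
A \emph{threshold function} on a subset of $\mathbb{R}^n$ is a function $\by\mapsto\one\{H(\by)\ge0\}$, where $H$ is affine. An \emph{architecture} is a sequence $\bn=(n_1,\ldots,n_L)$ of positive integers with $L\ge2$. Layer $1$ is the input, layer $L$ is the output, and the other layers are hidden. The \emph{state} of layer $k$ is a vector in $\{0,1\}^{n_k}$. In a network with architecture $\bn$, each of the $n_{k+1}$ neurons of layer $k+1$ computes a threshold function of the state of layer $k$.

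\begin{definition}
The capacity $C(\bn)$ is the logarithm of the number of maps $\{0,1\}^{n_1}\to\{0,1\}^{n_L}$ computed by networks with architecture $\bn$.
\end{definition}

\begin{definition}
An architecture is called $\omega$-regular if $n_j>\omega\log(Ln_k)$ for all $1\le j<k\le L$. It is called admissible if it is $18$-regular.
\end{definition}

Let $\mu_k:=\min(n_1,\ldots,n_k)$ be the width of the bottleneck up to layer $k$, and define
\begin{align}
P(\bn):=\sum_{k=1}^{L-1}\mu_kn_kn_{k+1},\qquad Q(\bn):=\sum_{k=1}^{L-1}n_kn_{k+1}\log n_k .
\end{align}
By \cite[Theorem 3.1]{bv}, the ratio $C(\bn)/P(\bn)$ lies between two positive absolute constants for all admissible $\bn$. The problem is to decide whether this ratio tends to one as the architecture grows.

\section{Main Results}\label{sec:results}

The first theorem replaces the constant factor by an additive error.

\begin{theorem}\label{thm1}
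For every admissible architecture,
\begin{align}
C(\bn)=P(\bn)+O\Big(\sum_{k=1}^{L-1}n_kn_{k+1}\log(Ln_kn_{k+1})\Big).
\end{align}
\end{theorem}

Achievability is proved in Section \ref{sec:ach} and the converse in Section \ref{sec:conv}.

\begin{corollary}\label{cor1}
If $\bn$ is $\omega$-regular with $\omega\ge18$, then $C(\bn)/P(\bn)=1+O((\log\omega)/\omega)$. In particular, the formula (\ref{eq:formula}) is asymptotically tight as $\omega\to\infty$.
\end{corollary}

\begin{IEEEproof}
For $k\le L-1$ we have $\mu_k>\omega\log(Ln_{k+1})\ge\omega$. If $\mu_k<n_k$, then $\log n_k<\mu_k/\omega$. Otherwise $\log n_k=\log\mu_k\le\mu_k(\log\omega)/\omega$. Now apply Theorem \ref{thm1}.
\end{IEEEproof}

\begin{remark}
The rate in Corollary \ref{cor1} is optimal, as a single neuron with $\lfloor\omega\rfloor+1$ inputs shows (see Lemma \ref{lem:kks}). Theorem \ref{thm1} also covers hidden layers of bounded width. For $L$ layers of equal width $n>18\log(Ln)$, it gives the capacity $(L-1)n^2\big(n+O(\log(Ln))\big)$.
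\end{remark}

\begin{remark}
The achievability proof follows the plan of \cite{bv}: enrich the representation in wide layers, use control bits to observe one neuron at a time, and combine the contributions of all layers. Those three steps are called enrichment, multiplexing and stacking in \cite{bv}. The new point is how to carry them out without loss. The weights of a neuron are the sum of a fixed part, which computes a coordinate of the representation, and a much smaller free part. The control bits can cancel the fixed part exactly, and the free part then becomes visible.
\end{remark}

The second theorem identifies the correction that matters for very wide layers.

\begin{theorem}\label{thm2}
For every admissible architecture,
\begin{align}
C(\bn)=P(\bn)-Q(\bn)+O\Big(\sum_{k=1}^{L-1}n_kn_{k+1}\log(L\mu_k)+\sum_{k=1}^{L-2}n_{k+1}\min\{\mu_k^2,\;n_k\log n_{k+1}\}\Big). \label{eq:thm2}
\end{align}
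\end{theorem}

Theorem \ref{thm2} is proved in Section \ref{sec:proof2}.

\begin{corollary}\label{cor2}
Consider a sequence of admissible architectures such that $\log L=o(\mu_{L-1})$ and, uniformly in $k\in[L-2]$,
\begin{align}
\min\Big\{\frac{\mu_k}{n_k},\;\frac{\log n_{k+1}}{\mu_k},\;\frac{\mu_k}{n_{k+2}}\Big\}\to0 . \label{eq:nosandwich}
\end{align}
Then $C(\bn)=(1+o(1))\sum_{k=1}^{L-1}n_kn_{k+1}(\mu_k-\log n_k)$.
\end{corollary}

\begin{IEEEproof}
We have $\mu_{L-1}\to\infty$, so eventually $Q\le P/18$, and the first error sum in (\ref{eq:thm2}) is $o(P)$. Let $P_k$ and $E_k$ be the $k$th terms of $P$ and of the second error sum. Then $E_k=P_k\min\{\mu_k/n_k,(\log n_{k+1})/\mu_k\}$. If $n_{k+1}<\mu_k$, this is $o(P_k)$. Otherwise $\mu_{k+1}=\mu_k$, so that also $E_k\le P_{k+1}\mu_k/n_{k+2}$. By (\ref{eq:nosandwich}), $\sum_kE_k=o(P)$.
\end{IEEEproof}

\begin{remark}
No fixed $\omega$ makes (\ref{eq:formula}) asymptotically tight. Fix $\omega\ge18$ and $0<\gamma<1/\omega$, and let $N=\lfloor2^{\gamma n}\rfloor$. The architecture $(n,N,N,1)$ is $\omega$-regular for large $n$, and Corollary \ref{cor2} gives $C/P\to1-\gamma$.
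\end{remark}

\begin{remark}
Selecting one of $n_{k+1}$ neurons uses $\log n_{k+1}$ input bits, which is too expensive for Theorem \ref{thm2}. There we use selection only to locate the weights of each neuron roughly. Their exact values are recovered by observing all the neurons together, through an alternating sum of thresholds. Such sums are classical in threshold logic \cite{minnick,siu}. So is the use of indicator neurons to look up stored weights \cite{nechiporuk,lupanov}.
\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{sec:proof1}

\subsection{Achievability}\label{sec:ach}

The only outside result used in this subsection is the capacity of one neuron.

\begin{lemma}[\cite{kks}; see also {\cite[Section 2]{bv}}]\label{lem:kks}
The number $T_f$ of threshold functions on $\{0,1\}^f$ satisfies $\log T_f=f^2-f\log f+O(f)$.
\end{lemma}

The next lemma shows that each additional indicator input is worth $f$ bits.

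\begin{lemma}\label{lem:count}
Let $J$ be a set of $K$ symbols that does not contain the symbol $0$. As the real parameters $\bw$, $b$ and $(u_j)_{j\in J}$ vary, the expression
\begin{align}
(\mathbf{z},a)\longmapsto\one\Big\{\bw\cdot\mathbf{z}+b+\sum_{j\in J}u_j\one\{a=j\}\ge0\Big\}
\end{align}
defines at least $T_f\,2^{fK}$ different functions on $\{0,1\}^f\times(J\cup\{0\})$.
\end{lemma}

\begin{IEEEproof}
See Appendix \ref{app:count}.
\end{IEEEproof}

Let $c_0:=2^{26}$. We assume that $\mu_{L-1}\ge c_0$, and we remove this assumption at the end of the subsection. For $k\in[L-1]$, put
\begin{align}
l_k:=\lceil\log\mu_k\rceil+2,\qquad p_k:=\lfloor\mu_k-\log L-6\log\mu_k\rfloor .
\end{align}
Both are non-increasing in $k$. By admissibility, $\log L$ and $\log n_{k+1}$ are at most $\mu_k/18$. The same bound holds for $\log n_k$: by admissibility if $\mu_k<n_k$, and because $n_k\ge c_0$ otherwise. Hence
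\begin{align}
p_k\ge0.9\mu_k,\qquad \lceil\log n_k\rceil\le\mu_k/17,\qquad\lceil\log n_{k+1}\rceil\le\mu_k/17 . \label{eq:sizes}
\end{align}
Let $A_1=A_L=\emptyset$. For $k=L-1,\ldots,2$, in this order, choose an \emph{address set} $A_k\subseteq[p_k]\setminus A_{k+1}$ of size $\lceil\log n_k\rceil$. This is possible by (\ref{eq:sizes}).

\textit{Queries and their codes:} A \emph{query} is a tuple $q=(t,\ell,\Gamma,\bx)$. It consists of a mode $t\in\{0,\ldots,L-1\}$, a level $\ell\in\{0,\ldots,2^{l_1}-1\}$, a selection $\Gamma\subseteq[2l_1+4]$ and data $\bx\in\{0,1\}^{p_1}$. For $k\in[L-1]$, its \emph{code} $\Phi_k(q)\in\{0,1\}^{n_k}$ has the following coordinates.
\begin{itemize}
\item The $\lceil\log L\rceil$ binary digits of $t$, and the $l_k$ lowest binary digits of $\ell$.
\item The \emph{selection bits} $\one\{i\in\Gamma\}$ and the \emph{gate bits} $g_i=\one\{t=k,\ i\in\Gamma\}$, for $i\in[2l_k+4]$.
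\item The \emph{flag} $\varphi=\one\{t=k\}$ and the \emph{on-bit} $o=1$.
\item The \emph{carriers} $x_i$, for $i\in[p_k]$.
\item The \emph{indicators} $\one\{\bx_{A_k}=j\}$, for $j\in J_k$.
\end{itemize}
The first three items occupy $r_k:=\lceil\log L\rceil+5l_k+10\le\log L+6\log\mu_k$ coordinates, so $p_k+r_k\le\mu_k\le n_k$. For $k\ge2$, we take $J_k$ to be any set of $K_k:=n_k-p_k-r_k$ nonzero vectors in $\{0,1\}^{A_k}$. For $k=1$, we take $J_1=\emptyset$ and $K_1=0$, and we set the unused input coordinates to zero. In both cases,
\begin{align}
p_k\ge\mu_k-O(\log(L\mu_k)),\qquad p_k+K_k\ge n_k-O(\log(L\mu_k)). \label{eq:pk}
\end{align}

We name each neuron of layers $1,\ldots,L-1$ after its coordinate in the code. For an arbitrary state $\by$ of such a layer, $g_i(\by)$, $\varphi(\by)$ and $o(\by)$ denote the corresponding entries. One neuron of the output layer is also designated as its on-bit. Since $\bzero\notin J_k$, the query $q_0=(0,0,\emptyset,\bzero)$ has the code $\Phi_k(q_0)=\be_o$ for every $k$.

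\textit{Construction:} Fix $k\in[L-1]$, and let $\by$ denote the state of layer $k$. We give each neuron $v$ of layer $k+1$ a skeleton, a label, a family of tests and a payload. Only the payload will vary.

The \emph{skeleton} $S_v(\by)$ is an affine function with integer coefficients. If $v$ is the on-bit, then $S_v(\by):=\sigma(\by)-1$. Here $\sigma(\by)$ is the weighted sum of the entries of $\by$ in which the digits of the level have their place values $1,2,4,\ldots$, and all other entries have weight one. If $v$ is any other output neuron, then $S_v:=-1$. If $v$ is any other hidden neuron, then its coordinate in $\Phi_{k+1}(q)$ is, by definition, a conjunction of literals of $\Phi_k(q)$. These literals involve only the digits of $t$ and $\ell$, the selection bits and the carriers. We let $-S_v(\by)$ be the number of these literals that are false at $\by$.

The \emph{label} $\Lambda_v$ is a subset of $[2l_k+4]$. The on-bit has the label $\{1\}$, and the flag has the label $\{1,2\}$. All other labels are $l_k$-element subsets of $\{5,\ldots,2l_k+4\}$, of which there are at least $2^{l_k}\ge4\mu_k$. In a hidden layer, the indicators share one label $\Lambda_*$, and every other neuron has a label of its own. In the output layer, every neuron has a label of its own if $n_L\le\mu_{L-1}$. Otherwise, all output neurons except the on-bit share one label.

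The \emph{tests} of $v$ are queries $(k,\ell,\Gamma,\bx)$, one for each $\bx$ in a set $X_v\subseteq\{0,1\}^{p_k}$, with $\bx$ padded by zeros. We take $X_v=\{0,1\}^{p_k}$, $\ell=0$ and $\Gamma=\Lambda_v$, with four exceptions.
\begin{itemize}
\item If $v$ is the on-bit, then $\ell=\mu_k-|\bx|-\one\{\bx_{A_k}\in J_k\}$. Note that $0\le\ell\le\mu_k<2^{l_k}$.
\item If $v$ is the flag, then $\ell=\mu_k$.
\item If $v$ is the carrier of $x_i$, then $\Gamma=\Lambda_v\cup\{3\}$ whenever $x_i=0$.
\item If $v$ is the indicator of $j\in J_{k+1}$, then $X_v=\{\bx:\bx_{A_{k+1}}=j\}$.
\end{itemize}

\begin{claim}\label{claim:const}
The function $S_v+g_3$ takes a single value $s_v$ on the codes $\Phi_k(q)$ of the tests $q$ of $v$. If $v$ is an indicator, then $s_v=0$.
\end{claim}

\begin{IEEEproof}
If $v$ is the on-bit, then the level, the carriers and the indicators together contribute $\mu_k$ to $\sigma$, and the other entries do not depend on $\bx$. If $v$ is the carrier of $x_i$, then $S_v=x_i-1$ and $g_3=1-x_i$. If $v$ is an indicator, then $S_v=g_3=0$. In the remaining cases, $S_v+g_3$ depends only on $(t,\ell,\Gamma)$, which is fixed.
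\end{IEEEproof}

The \emph{payload} $R_v(\by)$ is any affine function of the carriers and indicators of layer $k$ such that $|R_v|<1/2$ on $\{0,1\}^{n_k}$. Put
\begin{align}
G_v(\by):=S_v(\by)+g_3(\by)+\tfrac12-\big(s_v+\tfrac12\big)\varphi(\by)+R_v(\by).
\end{align}
Fix a number $B$ that exceeds $|G_v(\by)|$ for all $v$, all states $\by$ and all payloads. The neuron $v$ computes $\one\{H_v(\by)\ge0\}$, where
\begin{align}
H_v(\by):=G_v(\by)+B\sum_{i\in\Lambda_v}\big(g_i(\by)-\varphi(\by)\big)-B_v\big(1-o(\by)\big). \label{eq:neuron}
\end{align}
Here $B_v:=0$ if $v$ is the on-bit, and $B_v:=(l_k+1)B$ otherwise.

\textit{Analysis of the construction:} We first describe how certain states travel through the network.

\begin{lemma}\label{lem:prop}
Let $\by$ be a state of layer $k\in[L-1]$, and let $\by'$ be the resulting state of layer $k+1$. The following statements hold for every choice of the payloads.
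\begin{enumerate}
\item[(i)] If $\by=\Phi_k(q)$ and the mode of $q$ is not $k$, then $\by'=\Phi_{k+1}(q)$ for $k\le L-2$, and $\by'=\be_o$ for $k=L-1$.
\item[(ii)] Let $o(\by)=\varphi(\by)=0$. If $\sigma(\by)\ge1$, then $\by'=\be_o$. If $\sigma(\by)=0$ and all gate bits of $\by$ are zero, then $\by'=\bzero$.
\item[(iii)] If $\by=\be_o$, then $\by'=\be_o$. If $\by=\be_o+\be_\varphi$, then $\by'=\bzero$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
See Appendix \ref{app:prop}.
\end{IEEEproof}

For a neuron $v$ of layer $k+1$ and $\bx\in X_v$, let $q$ be the corresponding test, and define $\psi_v(\bx):=\one\{R_v(\Phi_k(q))\ge0\}$.

\begin{claim}\label{claim:read}
The map computed by the network determines the function $\psi_v$ for every $v$.
\end{claim}

\begin{IEEEproof}
Feed the input $\Phi_1(q)$ to the network, where $q$ is the test of $v$ with data $\bx$. By Lemma \ref{lem:prop}(i), layer $k$ is in the state $\by=\Phi_k(q)$. In this state, $\varphi=o=1$ and $g_i=\one\{i\in\Gamma\}$. By (\ref{eq:neuron}), a neuron $u$ of layer $k+1$ has $H_u<0$ if $\Lambda_u\not\subseteq\Gamma$, and it has
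\begin{align}
H_u(\by)=S_u(\by)+g_3(\by)-s_u+R_u(\by)\quad\text{if }\Lambda_u\subseteq\Gamma . \label{eq:selected}
\end{align}
By Claim \ref{claim:const}, the neuron $v$ therefore outputs $\psi_v(\bx)$. If $k+1=L$, we are done.

Let layer $k+1$ be hidden, and suppose that $v$ is not the flag. Then $\Lambda_u\subseteq\Gamma$ holds for some $u\ne v$ only if both $u$ and $v$ are indicators. In that case $S_u(\by)\le-1$, so $u$ is off by (\ref{eq:selected}). Thus layer $k+1$ is in the state $\psi_v(\bx)\be_v$. By Lemma \ref{lem:prop}(ii) and (iii), the output of the network is $\psi_v(\bx)\be_o$.

Finally, let $v$ be the flag. The only other neuron $u$ with $\Lambda_u\subseteq\Gamma$ is the on-bit. Compared with the test of $u$ with the same data, one more selection bit and one more gate bit are on, and the level is not smaller. Hence $S_u(\by)-s_u\ge2$, and $u$ is on. Layer $k+1$ is in the state $\be_o+\psi_v(\bx)\be_\varphi$. By Lemma \ref{lem:prop}(ii) and (iii), the output is $(1-\psi_v(\bx))\be_o$.

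Neither the tests nor these rules for reading $\psi_v(\bx)$ depend on the payloads, which proves the claim.
\end{IEEEproof}

Let $N_v$ be the number of functions $\psi_v$ obtained as $R_v$ varies. The payloads are chosen independently of each other, so Claim \ref{claim:read} gives
\begin{align}
C(\bn)\ge\sum_v\log N_v . \label{eq:sum}
\end{align}

Consider a neuron $v$ of layer $k+1$. Let $D_v:=A_{k+1}$ if $v$ is an indicator, and $D_v:=\emptyset$ otherwise. On $X_v$, the address $\bx_{A_k}$ and the $f:=p_k-|A_k|-|D_v|$ carriers outside $A_k\cup D_v$ vary freely. The condition $|R_v|<1/2$ can always be met by rescaling. Lemmas \ref{lem:kks} and \ref{lem:count} then give
\begin{align}
\log N_v&\ge(f+K_k)f-O(\mu_k\log\mu_k) \label{eq:Nv0}\\
&\overset{(a)}{\ge} n_kf-\mu_k\big(|A_k|+|D_v|\big)-O(\mu_k\log(L\mu_k))\\
&\overset{(b)}{\ge} n_k(\mu_k-\log n_k)-2n_k|D_v|-O(n_k\log(L\mu_k)). \label{eq:Nv}
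\end{align}
Step (a) uses (\ref{eq:pk}) and $0<f\le\mu_k$. Step (b) uses (\ref{eq:pk}), the bound $\mu_k\le n_k$, and
\begin{align}
\mu_k|A_k|\le\mu_k(1+\log n_k)\le n_k(1+\log\mu_k),
\end{align}
which holds because $(1+\log x)/x$ is decreasing for $x\ge2$. Since $|D_v|\le1+\log n_{k+1}$, we obtain
\begin{align}
\log N_v\ge n_k\mu_k-O\big(n_k\log(Ln_kn_{k+1})\big).
\end{align}
Substituting this in (\ref{eq:sum}) proves the lower bound of Theorem \ref{thm1} when $\mu_{L-1}\ge c_0$.

\textit{Narrow layers:} Suppose now that $\mu_{L-1}<c_0$, and let $h\le L-1$ be the first index with $n_h<c_0$. The terms of $P(\bn)$ with $k\ge h$ are at most $c_0n_kn_{k+1}$, so they are absorbed in the error term. If $h=1$, nothing else is needed. Otherwise, apply the construction to $(n_1,\ldots,n_h)$, which is admissible and has $\mu_{h-1}\ge c_0$. Since $n_h\le\mu_{h-1}$, every neuron of layer $h$ has a label of its own. Consequently, in every test, the value $\psi_v(\bx)$ is determined by whether layer $h$ is in the state $\bzero$. Let each neuron of the layers $h+1,\ldots,L$ compute the disjunction of the preceding layer. Then Claim \ref{claim:read} still holds for the neurons of layers $2,\ldots,h$, and the lower bound follows as before.

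\subsection{Converse Proof}\label{sec:conv}

The converse is the standard layer-by-layer count \cite{baum,bv}. We keep its second term, which is needed for Theorem \ref{thm2}.

\begin{lemma}[\cite{cover}]\label{lem:cover}
Let $m\ge d\ge1$. A set of at most $m$ points in $\mathbb{R}^d$ has at most $2\sum_{i=0}^{d}\binom{m-1}{i}\le2(em/d)^d$ threshold functions.
\end{lemma}

The map computed by a network is determined by the values of each neuron on the reachable states of the preceding layer. Choose these values one layer at a time. Once the layers up to $k$ are fixed, at most $2^{\mu_k}$ states of layer $k$ are reachable. Moreover, $2^{\mu_k}\ge n_k$ by admissibility. By Lemma \ref{lem:cover}, the logarithm of the number of choices for a neuron of layer $k+1$ is at most $n_k(\mu_k-\log n_k+3)$. Therefore,
\begin{align}
C(\bn)\le P(\bn)-Q(\bn)+3\sum_{k=1}^{L-1}n_kn_{k+1}. \label{eq:converse}
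\end{align}
Since $Q(\bn)\ge0$, Theorem \ref{thm1} follows.

\section{Proof of Theorem \ref{thm2}}\label{sec:proof2}

The converse is (\ref{eq:converse}), so it remains to prove achievability. Again we first assume that $\mu_{L-1}\ge c_0$. The only part of (\ref{eq:Nv}) that may exceed the permitted error is the term $2n_k|D_v|$ for the indicators. Call an index $k\in[L-2]$ \emph{wide} if
\begin{align}
n_k\log n_{k+1}>\mu_k^2\quad\text{and}\quad n_{k+1}\ge\mu_k^2 .
\end{align}
If $k\in[L-2]$ is not wide, then that term is already
\begin{align}
O\big(n_k\log\mu_k+\min\{\mu_k^2,n_k\log n_{k+1}\}\big). \label{eq:notwide}
\end{align}
If $k$ is wide, then admissibility gives $n_k>18\mu_k$. In particular, $k\ge2$.

\textit{Construction:} For each wide $k$, we make three changes to the network of Section \ref{sec:ach}.
\begin{enumerate}
\item In layer $k$, we replace $2|A_{k+1}|$ indicators by \emph{rails}. The rail $\rho_{i,a}$, for $i\in A_{k+1}$ and $a\in\{0,1\}$, has the value $\one\{t=k,\ 4\in\Gamma,\ x_i=a\}$ in $\Phi_k(q)$. This is a conjunction of literals of $\Phi_{k-1}(q)$. A rail $v$ is defined by (\ref{eq:neuron}) in the same way as a carrier. It has a label of its own, and its tests use $\Gamma=\Lambda_v\cup\{3\}$ whenever $x_i\ne a$.
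\item For each $j\in J_{k+1}$, we add $\sum_{i\in A_{k+1}}\rho_{i,1-j_i}(\by)$ to the skeleton of the indicator of $j$.
\item In layer $k+1$, we replace one indicator by an \emph{offset neuron}. It has no payload, it computes the conjunction of the bits $g_4$ and $o$ of layer $k$, and its value in $\Phi_{k+1}(q)$ is zero. In the function $\sigma$ of layer $k+1$, it has the weight $-\lfloor K_{k+1}/2\rfloor$.
\end{enumerate}
From now on, $J_k$ and $K_k$ refer to the indicators that remain. For a wide $k$, it follows from (\ref{eq:sizes}) that $K_k\ge n_k-2\mu_k$ and $K_{k+1}\ge\mu_k^2-2\mu_k\ge2$. A hidden layer $k+1$ has at most $2\mu_k$ neurons other than indicators, so there are still enough labels.

These changes do not affect the earlier analysis. The rails of layer $k$ vanish in $\Phi_k(q)$ unless $t=k$ and $4\in\Gamma$, and no test defined so far has $4\in\Gamma$. The offset neuron is off in all three parts of Lemma \ref{lem:prop} and in all those tests, because $g_4=0$ or $o=0$ in the preceding layer. For a rail, $g_3$ compensates the data literal exactly as it does for a carrier. Hence Lemma \ref{lem:prop} remains valid, and so do Claims \ref{claim:const} and \ref{claim:read} for every neuron with a payload.

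Fix a wide $k$. We now restrict the payloads of the indicators of layer $k+1$. Put
\begin{align}
K:=K_{k+1},\qquad s:=|A_{k+1}|,\qquad f:=p_k-|A_k|,\qquad\Delta:=\lfloor2^f/(2K)\rfloor .
\end{align}
By (\ref{eq:sizes}), we have $f\ge0.8\mu_k$ and $K\le2^s\le2^{\mu_k/17}$, so $\Delta\ge2^s$. Let $z(\bx)\in\{0,\ldots,2^f-1\}$ be the integer whose binary digits are the carriers outside $A_k$, with those in $A_{k+1}$ as the $s$ lowest digits. Define the \emph{slots}
\begin{align}
I_m:=\{(2m-2)\Delta+1,\ldots,(2m-1)\Delta\},\qquad m\in[K].
\end{align}
Call $\lceil K/2\rceil$ of the elements of $J_{k+1}$ \emph{rising}, and call the others \emph{falling}.

\begin{definition}
An interleaving is a vector $(\tau_j)_{j\in J_{k+1}}$ that has exactly one entry in each slot, with the rising $j$ in the odd slots and the falling $j$ in the even slots.
\end{definition}

\begin{lemma}\label{lem:inter}
There are at least $2^{(f-5)K}$ interleavings. Moreover, fix one residue class modulo $2^s$ for each $j$. Then an interleaving is determined by the following data, where $z$ ranges over $\{0,\ldots,2^f-1\}$:
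\begin{enumerate}
\item[(i)] the parity of $|\{j:\tau_j\le z\}|$, for every $z$;
\item[(ii)] the value of $\one\{z\ge\tau_j\}$, for every $j$ and every $z$ in the residue class fixed for $j$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
See Appendix \ref{app:inter}.
\end{IEEEproof}

Choose an interleaving $(\tau_{i,j})_{j\in J_{k+1}}$ for each address $i\in J_k$. The indicator of $j$ gets the payload
\begin{align}
R_j:=\pm\kappa\Big(z(\bx)+\tfrac12-\sum_{i\in J_k}\tau_{i,j}\one\{\bx_{A_k}=i\}\Big),
\end{align}
regarded as an affine function of the carriers and indicators of layer $k$. The sign is positive for rising $j$ and negative for falling $j$, and $\kappa>0$ is small enough that $|R_j|<1/2$ on all states. When $\bx_{A_k}=i\in J_k$, the bit $\one\{R_j\ge0\}$ equals $\one\{z(\bx)\ge\tau_{i,j}\}$ for rising $j$, and it equals the complement for falling $j$.

\textit{Analysis of the construction:} We show that the map computed by the network determines all the interleavings. Fix $i\in J_k$. On the tests of the indicator of $j$ with $\bx_{A_k}=i$, the integer $z(\bx)$ runs through a residue class modulo $2^s$. Hence Claim \ref{claim:read} provides the data (ii) of Lemma \ref{lem:inter}.

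To obtain the data (i), use the query $(k,0,\Lambda_*\cup\{4\},\bx)$, where $\bx\in\{0,1\}^{p_k}$ is arbitrary subject to $\bx_{A_k}=i$. Its code reaches layer $k$ by Lemma \ref{lem:prop}(i). Each false literal of an indicator of layer $k+1$ is now cancelled by a rail, so the skeletons of all these indicators vanish. By (\ref{eq:selected}), each of them outputs $\one\{R_j\ge0\}$. The offset neuron is on. All other neurons of layer $k+1$ are off, since their labels are not contained in $\Lambda_*\cup\{4\}$. There are $\lfloor K/2\rfloor$ falling elements, so the state $\by'$ of layer $k+1$ satisfies
\begin{align}
\sigma(\by')=\sum_{j\text{ rising}}\one\{z(\bx)\ge\tau_{i,j}\}-\sum_{j\text{ falling}}\one\{z(\bx)\ge\tau_{i,j}\}.
\end{align}
The rising and falling thresholds alternate, and the smallest one is rising. Therefore $\sigma(\by')\in\{0,1\}$ is the parity of $|\{j:\tau_{i,j}\le z(\bx)\}|$. By Lemma \ref{lem:prop}(ii) and (iii), the output of the network is $\sigma(\by')\be_o$. This provides the data (i).

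It follows that we may choose the interleavings for all wide $k$, and the functions $\psi_v$ for all other neurons with a payload, and that different choices give different maps. We now count these choices.

If $k$ is wide, then by Lemma \ref{lem:inter} the indicators of layer $k+1$ contribute at least $KK_k(f-5)$ bits. Per indicator, this is
\begin{align}
K_k(f-5)\ge n_k(\mu_k-\log n_k)-2\mu_k^2-O(n_k\log(L\mu_k)),
\end{align}
by (\ref{eq:pk}) and $K_k\ge n_k-2\mu_k$. The offset neuron contributes nothing, which is a loss of at most $n_k\mu_k\le n_kn_{k+1}$.

For every other neuron of a layer $k+1$, we use (\ref{eq:Nv0})--(\ref{eq:Nv}). The changes have reduced $K_k$ by at most $\mu_k$ if $k$ is wide, and by at most one otherwise. This costs at most $\mu_k^2$ bits per neuron in the first case, and at most $n_k$ bits in the second. The term $2n_k|D_v|$ is either zero or bounded by (\ref{eq:notwide}). For a wide $k$, the minimum in (\ref{eq:thm2}) equals $\mu_k^2$. Summing over all neurons gives the lower bound in (\ref{eq:thm2}).

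If $\mu_{L-1}<c_0$, we argue as at the end of Section \ref{sec:ach}. The terms of $P-Q$ with $k\ge h$ are at most $c_0n_kn_{k+1}$. The additional queries used above are also read by checking whether layer $h$ is in the state $\bzero$, so the disjunctions preserve their answers. Theorem \ref{thm2} follows.

\section{Conclusion and Discussion}\label{sec:conclusion}

We have answered the question of Baldi and Vershynin on the tightness of their capacity formula. The formula is asymptotically tight over the $\omega$-regular architectures when $\omega\to\infty$, and not for any fixed $\omega\ge18$. In the regimes covered by Corollary \ref{cor2}, a connection leaving layer $k$ is worth about $\mu_k-\log n_k$ bits, as in the counting bound. The following cases are not settled by our results.
\begin{itemize}
\item Condition (\ref{eq:nosandwich}) excludes an exponentially wide layer between two narrow ones. The simplest example is $(n,\lfloor2^{\gamma n}\rfloor,1)$ with a fixed $\gamma\in(0,1/18)$. For this architecture, (\ref{eq:Nv0}) and (\ref{eq:converse}) only place $C/P$ between $(1-\gamma)^2-o(1)$ and $1+o(1)$.
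\item Our construction spends $\log L$ input bits on the mode. We do not know whether this loss is necessary when the depth is exponential in the width.
\item For polynomially related widths and depth, the error is $O(\log\mu_k)$ bits per connection. Its coefficient is given by Lemma \ref{lem:kks} for a single neuron, and we have not determined it for deep networks.
\end{itemize}

\appendices

\section{Proof of Lemma \ref{lem:count}}\label{app:count}

Every threshold function on $\{0,1\}^f$ has a representation $(\bw,b)$ in which $\bw\cdot\mathbf{z}+b$ never vanishes, since $b$ can be increased slightly. After a small perturbation of $\bw$, the $2^f$ numbers $\bw\cdot\mathbf{z}$ are also distinct. Fix one such representation for each of the $T_f$ functions. The restriction to $a=0$ tells which of them is used. For a fixed representation and $j\in J$, the restriction to $a=j$ is $\one\{\bw\cdot\mathbf{z}\ge-b-u_j\}$. As $u_j$ varies, this takes $2^f+1$ different forms. The $K$ parameters $u_j$ can be chosen independently, so there are at least $T_f(2^f+1)^K$ functions.

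\section{Proof of Lemma \ref{lem:prop}}\label{app:prop}

\subsection{Proof of (i)}
In this state, $o(\by)=1$, and the flag and all gate bits are zero. Hence $H_v=S_v+\frac12+R_v$. Since $S_v$ is an integer and $|R_v|<1/2$, the neuron $v$ is on if and only if $S_v(\by)\ge0$. The on-bit is on, because $\sigma(\by)\ge o(\by)=1$. Any other hidden neuron is on exactly when all its literals are true. Any other output neuron has $S_v=-1$ and is off.

\subsection{Proof of (ii)}
Suppose that $v$ is not the on-bit. Since $|\Lambda_v|\le l_k$ and $o(\by)=0$, equation (\ref{eq:neuron}) gives $H_v<B+l_kB-(l_k+1)B=0$. If $v$ is the on-bit, then
\begin{align}
H_v(\by)=\sigma(\by)-\tfrac12+R_v(\by)+g_3(\by)+Bg_1(\by).
\end{align}
This is positive if $\sigma(\by)\ge1$. It is negative if $\sigma(\by)=0$ and the gate bits vanish.

\subsection{Proof of (iii)}
The first statement is part (i) applied to the query $q_0$. For $\by=\be_o+\be_\varphi$, all gate bits vanish and every label is non-empty. Hence $H_v(\by)\le G_v(\by)-B<0$ for every $v$.

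\section{Proof of Lemma \ref{lem:inter}}\label{app:inter}

An interleaving is specified by assigning the rising elements to the odd slots, assigning the falling elements to the even slots, and choosing a position in each slot. The number of interleavings is therefore
\begin{align}
\lceil K/2\rceil!\,\lfloor K/2\rfloor!\,\Delta^K\ge\frac{K!}{2^K}\Delta^K\ge\Big(\frac{K}{2e}\Big)^K\Big(\frac{2^f}{4K}\Big)^K\ge2^{(f-5)K}.
\end{align}

Now suppose that two interleavings $(\tau_j)$ and $(\tau'_j)$ give the same data. The entries of each are distinct integers in $[2^f-1]$. They are exactly the values $z$ at which the parity in (i) differs from the parity at $z-1$. Hence the two interleavings have the same set of entries. Suppose that $\tau_j<\tau'_j$ for some $j$. The common set has only one element in each slot, so $\tau_j$ and $\tau'_j$ lie in different slots. Thus $\tau'_j-\tau_j>\Delta\ge2^s$, and some $z$ with $\tau_j\le z<\tau'_j$ belongs to the residue class fixed for $j$. The data (ii) differ at this $z$, which is a contradiction. The case $\tau_j>\tau'_j$ is symmetric, so the two interleavings are equal.

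\begin{thebibliography}{99}

\bibitem{cover}
T.~M. Cover, ``Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition,'' \emph{IEEE Trans. Electron. Comput.}, vol.~EC-14, pp.~326--334, 1965.

\bibitem{muroga}
S.~Muroga, ``Lower bounds of the number of threshold functions and a maximum weight,'' \emph{IEEE Trans. Electron. Comput.}, vol.~EC-14, pp.~136--148, 1965.

\bibitem{zuev}
Yu.~A. Zuev, ``Asymptotics of the logarithm of the number of threshold functions of the algebra of logic,'' \emph{Soviet Math. Dokl.}, vol.~39, pp.~512--513, 1989.

\bibitem{kks}
J.~Kahn, J.~Koml\'os, and E.~Szemer\'edi, ``On the probability that a random $\pm1$-matrix is singular,'' \emph{J. Amer. Math. Soc.}, vol.~8, pp.~223--240, 1995.

\bibitem{xie}
X.~Xie, ``Boolean threshold functions, neuron capacity, and memory retrieval,'' arXiv:2609.29756, 2026.

\bibitem{bvptf}
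P.~Baldi and R.~Vershynin, ``Polynomial threshold functions, hyperplane arrangements, and random tensors,'' \emph{SIAM J. Math. Data Sci.}, vol.~1, pp.~699--729, 2019.

\bibitem{anthony}
M.~Anthony, ``Logarithmic asymptotics for polynomial threshold functions,'' arXiv:2610.34378, 2026.

\bibitem{baum}
E.~B. Baum and D.~Haussler, ``What size net gives valid generalization?'' \emph{Neural Comput.}, vol.~1, pp.~151--160, 1989.

\bibitem{maass}
W.~Maass, ``Neural nets with superlinear VC-dimension,'' \emph{Neural Comput.}, vol.~6, pp.~877--884, 1994.

\bibitem{sakurai}
A.~Sakurai, ``Tighter bounds of the VC-dimension of three-layer networks,'' in \emph{Proc. World Congress on Neural Networks}, 1993.

\bibitem{vershynin}
R.~Vershynin, ``Memory capacity of neural networks with threshold and ReLU activations,'' arXiv:2001.06938, 2020.

\bibitem{rajput}
S.~Rajput, K.~Sreenivasan, D.~Papailiopoulos, and A.~Karbasi, ``An exponential improvement on the memorization capacity of deep threshold networks,'' arXiv:2106.07724, 2021.

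\bibitem{bv}
P.~Baldi and R.~Vershynin, ``The capacity of feedforward neural networks,'' \emph{Neural Networks}, vol.~116, pp.~288--311, 2019, arXiv:1901.00434.

\bibitem{minnick}
R.~C. Minnick, ``Linear-input logic,'' \emph{IRE Trans. Electron. Comput.}, vol.~EC-10, pp.~6--16, 1961.

\bibitem{siu}
K.-Y. Siu, V.~P. Roychowdhury, and T.~Kailath, ``Depth-size tradeoffs for neural computation,'' \emph{IEEE Trans. Comput.}, vol.~40, pp.~1402--1412, 1991.

\bibitem{nechiporuk}
E.~I. Nechiporuk, ``On the synthesis of circuits from threshold elements'' (in Russian), \emph{Problemy Kibernetiki}, vol.~11, 1964.

\bibitem{lupanov}
O.~B. Lupanov, ``On the synthesis of circuits from threshold elements'' (in Russian), \emph{Problemy Kibernetiki}, vol.~26, 1973.

\end{thebibliography}

\end{document}
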